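# On the classification of rational $n$-tangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conway's theorem classifies rational tangles with two strands by their fractions. We extend it to any number of strands. Every rational $n$-tangle has a unique canonical form, characterized by a local condition. The coordinates of this form are $6n-6$ integers that classify the tangle, and for $n=2$ they amount to Conway's fraction. They can be computed from a twist form in time polynomial in both the number of strands and the number of crossings.

## 1. Introduction

A *rational $n$-tangle* is a union $T$ of $n\ge 2$ disjoint arcs, properly embedded in a $3$-ball $B$, such that $(B,T)$ is homeomorphic to $(D^2\times I,\{n \text{ points}\}\times I)$. The endpoints form a fixed set $P=\{p_1,\dots,p_{2n}\}$, numbered along the equator of $S=\partial B$. Equivalently, $T$ has a *twist form*: it arises from a crossingless tangle by a sequence $\sigma_{i_1}^{k_1},\dots,\sigma_{i_s}^{k_s}$, where $\sigma_i$ is the half twist of the neighbouring ends $p_i,p_{i+1}$. We write $T\sim T'$ if the tangles are isotopic relative to $S$.

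Conway [Co] showed that the fraction is a complete invariant for $n=2$. Kauffman and Lambropoulou [KL] proved this by matching a canonical form for tangles with one for continued fractions. For $n=3$, Cabrera-Ibarra [Ca] classified special families, and Kwon [K1] gave an algorithm for comparing two tangles. Kwon and Lee [KwL] introduced normal forms, which are not unique. In 2025 Kwon [K2] obtained a classification for $n=3$ by selecting one of them.

For general $n$ it is known how to *compare* two tangles. Schleimer's test for the handlebody group [Sc], adapted to braids by Tawn (see [Ho, §2.3]), does so in polynomial time. That test produces neither a canonical form nor a numerical invariant of a single tangle. The purpose of this paper is to supply both.

We describe a tangle by a *system*: the boundaries of $n-1$ disjoint discs that separate its strands. For $n\geq3$ a tangle has infinitely many systems, because one curve can slide over others. The *length* of a system lists its numbers of crossings with the edges of a fixed triangulation of $S$. A system is *canonical* if no slide shortens it. Precise definitions are in Sections 2 and 3.

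**Theorem 1.** *Let $n\ge2$.*

1. *Every rational $n$-tangle $T$ has exactly one canonical system, up to isotopy in $S\setminus P$. Call its length $F(T)\in\mathbb Z^{6n-6}$ the fraction of $T$.*
2. *Two rational $n$-tangles $T,T'$ are isotopic exactly when $F(T)=F(T')$.*
3. *There is a deterministic algorithm that computes $F(T)$ from a twist form in time polynomial in $n$ and $\sum_j\log_2(|k_j|+1)$. In particular the time is polynomial in $n$ and the number of crossings.*

To our knowledge this is the first such classification for $n\ge4$, and the first complete numerical invariant shown to be computable in polynomial time for any $n\geq 3$.

Shortening disc systems by slides is an old idea, due to Whitehead [Wh] and Zieschang [Zi]. By itself it gives only an exponential bound, since the curves can be exponentially long in the number of crossings. Instead we sort the curves by length and tighten each one modulo the shorter ones, much as in lattice reduction. A single inequality (Proposition 2) shows both that the canonical form is unique and that this process reaches it quickly.

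The paper is organized as follows. Section 2 introduces systems and their moves, and Section 3 defines the canonical form. Section 4 proves the classification. Sections 5 and 6 give the algorithm. Section 7 recovers Conway's theorem, relates the fraction to the amount of twisting, and ends with a short history of the methods.

## 2. Rational Tangles and Systems of Curves

Put $\Sigma=S\setminus P$ and $d=n-1$.

**Definition 1.** A *system* is a set $A$ of $d$ disjoint simple closed curves in $\Sigma$ that cut $S$ into $n$ regions, each containing exactly two points of $P$.

Span the curves of $A$ by disjoint discs in $B$, and place an unknotted arc in each of the $n$ resulting balls. The discs and arcs are unique up to isotopy relative to their boundaries, so this defines a tangle $T(A)$. Isotopic systems give isotopic tangles. We call $A$ a *system for* $T$ if $T(A)\sim T$.

The strands of $T(A)$ can be pushed onto disjoint arcs of $S$, one in each region, so $T(A)$ is rational. Conversely, every rational tangle has a system, obtained by pulling back vertical discs from $D^2\times I$.

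Let $K\subseteq A$, and let $R$ be a *region of $K$*, that is, a component of $S$ cut along $K$. Attach a disc $D_a$, called a *cap*, to each boundary curve $a$ of $R$, and delete $P\cap R$. This gives a punctured sphere $\widehat R$. We use the following notation.

- $\Sigma/K$ is the disjoint union of the surfaces $\widehat R$.
- $R_a$ is $\widehat R$ with the interior of the single cap $D_a$ removed.
- $N(K)$ is the normal subgroup of $\pi_1(\Sigma)$ generated by $K$.

A loop *lies in* a normal subgroup if its conjugacy class does.

**Lemma 1.**

1. *$N(A)$ is the kernel of $\pi_1(\Sigma)\to\pi_1(B\setminus T(A))$. Hence it depends only on the isotopy class of $T(A)$.*
2. *A loop in a region $R$ of $K$ lies in $N(K)$ if and only if it is contractible in $\widehat R$.*

*Proof.* A ball minus an unknotted arc deformation retracts to its twice punctured boundary. So $B\setminus T(A)$ deformation retracts to the union of $\Sigma$ and the spanning discs, which gives (1).

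For (2), the components of $S\setminus R$ are discs, so we may identify $\widehat R$ with $S\setminus(P\cap R)$. Every curve of $K$ is contractible there, and hence so is every loop in $N(K)$. Conversely, the kernel of $\pi_1(R\setminus P)\to\pi_1(\widehat R)$ is normally generated by the boundary curves of $R$. $\square$

Every region of $A$ contains punctures. Hence the curves of $A\setminus K$ are non-contractible and pairwise non-homotopic in $\Sigma/K$. In particular
$$a\notin N(K)\qquad\text{for } a\in A\setminus K. \tag{1}$$

**Definition 2.** A *$K$-move* keeps $K$ and replaces the curves of $A\setminus K$ by their images under an ambient isotopy of $\Sigma/K$. The final curves must avoid the caps.

A *slide* replaces one curve $a$ by a simple closed curve, inside an adjacent region $R$ of $A$, that is isotopic to $a$ in $R_a$. It is a particular $(A\setminus\{a\})$-move.

**Lemma 2.** *A $K$-move takes a system for $T$ to a system for $T$.*

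*Proof.* We may assume $T=T(A)$. The discs spanning $K$ cut $B$ into balls whose punctured boundaries form $\Sigma/K$. Extend the isotopy to each ball, using a collar of its boundary in which $T$ is vertical. The extension preserves $T$ and carries the other discs to discs spanning the new curves. Together with the discs of $K$, these again cut $B$ into $n$ balls with one unknotted arc in each. $\square$

## 3. The Canonical Form of Rational $n$-Tangles

Fix the triangulation $\Delta$ of $S$ with vertex set $P$ whose edges are the $2n$ arcs of the equator, the northern diagonals from $p_1$, and the southern diagonals from $p_2$. It has $4n-4$ triangles and $6n-6$ edges. Number the edges once and for all.

Paths are taken in general position. The *length* $\ell(c)\in\mathbb Z^{6n-6}$ of a path, loop or system $c$ lists its numbers of crossings with the edges. On a capped surface, **paths and loops whose length we measure avoid the caps, but homotopies may cross the caps.** Lengths in covering spaces are measured after projection.

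Let $|x|$ be the sum of the coordinates of $x\in\mathbb Z^{6n-6}$. Call $x$ *positive* if the first non-zero entry of
$$(|x|,x_1,\dots,x_{6n-6}) \tag{2}$$
is positive. This defines a total order compatible with addition, and all comparisons of lengths refer to it. Only finitely many lengths lie below a given one, so every non-empty family of loops has a shortest member.

A family of disjoint simple closed curves is *normal* if it meets every triangle in arcs joining different sides. The length then determines the number of arcs at each corner. Hence **a normal family is determined up to isotopy by its length.** If a system is not normal, an innermost arc with both ends on one side can be pushed across that side, which shortens its curve.

**Definition 3.** A system is *canonical* if no slide decreases its length.

**Proposition 1.** *Every system can be brought to a canonical system by slides that decrease length. A canonical system is normal.*

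*Proof.* Lengths cannot decrease forever, and the push just described can be performed as a slide. $\square$

The next lemma is a combinatorial form of a well-known fact about shortest geodesics; compare [FHS], [CL].

**Lemma 3 (Tightening Lemma).** *Let $Y$ be a surface $\widehat R$ or $R_a$. Let $b_1,\dots,b_t$ be disjoint, non-contractible, pairwise non-homotopic simple closed curves in its interior. An ambient isotopy of $Y$ carries them to curves that avoid the caps, each of which is a shortest loop in its free homotopy class in $Y$.*

*Proof.* Choose a shortest loop in each class, so that the total number of double points of the family is least.

Suppose one loop is not simple. Hass and Scott [HS, Theorem 2.7] proved that a non-simple loop in general position on an orientable surface, homotopic to a simple loop, has an embedded monogon or bigon. Delete the monogon, or exchange the two sides of the bigon and separate the corners. This keeps the homotopy class, does not increase the length, and removes double points. So all the loops are simple.

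If two of them cross, they form a bigon, since they are homotopic to disjoint curves [FM, §1.2]. Exchanging its sides preserves both classes and the sum of the two lengths. Both loops therefore remain shortest, while two double points disappear. So the loops are disjoint.

Finally, two families of disjoint, non-contractible, pairwise non-homotopic simple closed curves that are homotopic curve by curve are ambient isotopic [FM, §§1.2, 2.3]. $\square$

## 4. The Proof of the Classification Theorem

Let $A=(a_1,\dots,a_d)$ be a system listed in some order. Put
$$A_k=\{a_1,\dots,a_k\},\qquad N_k=N(A_k),\qquad N=N_d,\qquad \ell_k=\ell(a_k),$$
with $N_0$ trivial. The *level* of a loop in $N$ is the least $k$ for which it lies in $N_k$.

**Definition 4.** The ordered system $A$ is *tight* if each $a_k$ is a shortest loop in its free homotopy class in $\Sigma/A_{k-1}$. It is *efficient* if every loop of level $k\geq1$ disjoint from $A$ has length at least $\ell_k$.

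**Lemma 4.** *Let $a$ be a boundary curve of a region $R$ of $K$, and suppose that $a$ is shortest in its free homotopy class in $R_a$. Then every Jordan curve in the universal cover of $\widehat R$ that encloses a lift of $D_a$ has length at least $\ell(a)$.*

*Proof.* The cover is a plane, and the deck group is a free group that permutes the lifts of $D_a$ freely. Among the Jordan curves in question choose $\gamma$ of least length and, subject to this, enclosing the fewest lifts of $D_a$. Let $U$ be the disc it bounds, and $\Lambda$ the finite set of lifts in $U$.

Suppose $\Lambda$ contains two lifts $D$ and $gD$, with $g\ne1$. We may take $\gamma$ transverse to $g\gamma$. Both $U$ and $gU$ contain $gD$. Let $\gamma'$ bound the component of $U\cap gU$ containing $gD$, and let $\gamma''$ be the outer boundary of $U\cup gU$. These Jordan curves are made of arcs of $\gamma$ and $g\gamma$, and no arc is used twice. Hence
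$$\ell(\gamma')+\ell(\gamma'')\le 2\ell(\gamma).$$
Both enclose $gD$, so minimality gives $\ell(\gamma')=\ell(\gamma)$. But $\gamma'$ encloses only lifts in $\Lambda\cap g\Lambda$. This is a proper subset of $\Lambda$, because $g$ has infinite order. That contradicts the choice of $\gamma$.

Thus $\gamma$ encloses exactly one lift. The annulus between them projects to a homotopy in $R_a$ from the image of $\gamma$ to $a$. Therefore $\ell(\gamma)\ge\ell(a)$. $\square$

**Lemma 5.** *A tight system is efficient. So is a canonical system listed by increasing length.*

*Proof.* Let $c$ be a loop of level $k\ge1$ disjoint from $A$. Take $K=A_k$ in the tight case and $K=A$ in the canonical case. Let $R$ be the region of $K$ containing $c$.

By Lemma 1, $c$ lifts to a closed loop in the universal cover of $\widehat R$. Removing simple subloops one at a time splits the lift into Jordan curves of total length $\ell(c)$, and $c$ is a product of conjugates of their projections. Since $c\notin N_{k-1}$, one of these curves encloses a lift of a cap $D_{a_j}$ with $j\ge k$.

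In the tight case $j=k$, and $a_k$ is shortest in its class in the subsurface $R_{a_k}$ of $\Sigma/A_{k-1}$. In the canonical case $a_j$ is shortest in its class in $R_{a_j}$, since otherwise Lemma 3 gives a shortening slide. In both cases Lemma 4 yields $\ell(c)\ge\ell_j\ge\ell_k$. $\square$

**Lemma 6.** *Let $c$ be a loop in $N$ that crosses $A$. Then $c$ has a subpath $w$ with $2\ell(w)\le\ell(c)$ whose interior misses $A$ and whose ends lie on one curve $a_i$, such that $w$ forms a loop in $N$ with either arc of $a_i$ between its ends.*

*Proof.* Let $\widetilde\Sigma$ be the cover of $\Sigma$ with fundamental group $N$. Each component of the preimage of $a_i$ is a closed curve that maps homeomorphically to $a_i$. These curves are disjoint and generate $H_1(\widetilde\Sigma)$. So each has intersection number zero with every loop, and therefore separates. The dual graph of the family is thus a tree.

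The loop $c$ lifts to a closed loop, which traces a closed walk with at least one edge in this tree. The finite subtree covered by the walk has at least two leaves. On a visit to a leaf, the lift enters and leaves a region through the same curve. Visits to two leaves give two subpaths with disjoint interiors, and we take the shorter one. $\square$

We can now prove the key inequality.

**Proposition 2.** *Let $A$ be efficient, let $0\le r<d$, and suppose $\ell_1\le\dots\le\ell_r$. For every loop $c\in N\setminus N_r$ there are indices $i\le k$, with $k>r$, such that*
$$\ell(c)\ \ge\ 2\ell_k-\ell_i .$$

*Proof.* We use induction on the number of crossings of $c$ with $A$. If there are none, let $k$ be the level of $c$ and take $i=k$.

Otherwise take $w$ and $a_i$ from Lemma 6. Let $\alpha,\beta$ be the two arcs of $a_i$ from the start of $w$ to its end. The loops $w\alpha^{-1}$ and $w\beta^{-1}$ lie in $N$ and agree modulo $N_i$. They can be pushed off $A$ without changing their lengths. There are three cases.

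*Case 1: both loops have level at most $i$.* By (1), $a_i\notin N_{i-1}$, so one of them, say $w\beta^{-1}$, has level exactly $i$. Efficiency gives $\ell(w)+\ell(\beta)\ge\ell_i=\ell(\alpha)+\ell(\beta)$. Hence $\ell(\alpha)\le\ell(w)$.

In the other two cases both loops have the same level $k>i$. Applying efficiency to each and adding, we get
$$2\ell(w)\ge2\ell_k-\ell_i. \tag{3}$$

*Case 2: $k\le r$.* Then $\ell_i\le\ell_k$, so $2\ell(w)\ge\ell_i$ by (3). Naming the shorter arc $\alpha$, we again have $\ell(\alpha)\le\ell(w)$.

*Case 3: $k>r$.* Then (3) and $\ell(c)\ge2\ell(w)$ prove the assertion.

It remains to finish Cases 1 and 2. Write $c=wu=(w\alpha^{-1})(\alpha u)$. Both factors lie in $N$, and at least one lies outside $N_r$. Both have length at most $\ell(c)$, because $\ell(\alpha)\le\ell(w)$ and $2\ell(w)\le\ell(c)$. After $\alpha$ is pushed to the appropriate side, each has fewer crossings with $A$ than $c$ has. Apply the induction hypothesis to a factor outside $N_r$. $\square$

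**Corollary 1.** *Let $M=(m_1,\dots,m_d)$ be a canonical system listed by increasing length, and put $M_r=\{m_1,\dots,m_r\}$. Then $m_{r+1}$ is a shortest loop in $N(M)\setminus N(M_r)$.*

*Proof.* The curve $m_{r+1}$ lies in this set by (1). By Lemma 5 and Proposition 2, any loop in the set has length at least $2\ell(m_k)-\ell(m_i)\ge\ell(m_k)\ge\ell(m_{r+1})$, for some $i\leq k$ with $k>r$. $\square$

**Theorem 2.** *Canonical systems for isotopic tangles have the same length and are isotopic.*

*Proof.* List the two systems $M,M'$ by increasing length. By Lemma 1, $N(M)=N(M')$. Suppose $\ell(m_j)=\ell(m'_j)$ for all $j\le r$. These curves are normal, so $m_j$ is isotopic to $m'_j$, and $N(M_r)=N(M'_r)$. Corollary 1 now gives $\ell(m_{r+1})=\ell(m'_{r+1})$. By induction $\ell(M)=\ell(M')$, so the normal systems $M$ and $M'$ are isotopic. $\square$

**Proof of Theorem 1, parts 1 and 2.** A canonical system for $T$ exists by Proposition 1 and Lemma 2. By Theorem 2 it is unique, and its length $F(T)$ is an isotopy invariant. If $F(T)=F(T')$, the two canonical systems are normal and have the same length. They are therefore isotopic, and $T\sim T'$. Q.E.D.

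**Note 1.** Every sequence of shortening slides, continued as long as possible, ends at the same system. In particular $F(T)$ is the least length of a system for $T$.

## 5. Reduction to Canonical Form

**Definition 5.** A *round* applied to a normal system consists of two steps.

1. List the curves $a_1,\dots,a_d$ by increasing length.
2. For $k=1,\dots,d$ in turn, perform an $A_{k-1}$-move that makes each of $a_k,\dots,a_d$ shortest in its free homotopy class in $\Sigma/A_{k-1}$. The list is not reordered during this step.

These moves exist by Lemma 3, and they preserve the tangle by Lemma 2. No curve gets longer. The system stays normal: an innermost non-normal arc would belong to a curve that has just been tightened, and removing it would shorten that curve.

The curves $a_1,\dots,a_k$ do not change after the $k$-th move. So at the end of a round the ordered system is tight, although it may no longer be sorted.

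**Proposition 3.** *Let $A$ be a normal system for $T$, and put $W=|\ell(A)|$. After at most $6n^3(1+\log_2W)$ rounds the system has length $F(T)$.*

*Proof.* Let $M$ be the canonical system, with lengths $\lambda_1<\dots<\lambda_d$. At the start of a round, let $r$ be largest such that the current system contains curves of lengths $\lambda_1,\dots,\lambda_r$. These curves are isotopic to $m_1,\dots,m_r$. If $r=d$ we are done. Otherwise put $\lambda=\lambda_{r+1}$.

By (1), the remaining curves lie in $N(M)\setminus N(M_r)$. By Corollary 1 and the choice of $r$, they are longer than $\lambda$. So the sorted lengths satisfy $\ell_j=\lambda_j$ for $j\le r$, and $\ell_j>\lambda$ for $j>r$.

Let $\ell'_j\le\ell_j$ be the lengths after the round. Induction on $j$, using (1) and Corollary 1, gives $\ell'_j=\lambda_j$ for $j\le r$. In particular $r$ never decreases.

The new system is tight, hence efficient. Apply Proposition 2 to it with $c=m_{r+1}$. We obtain $i\le k$, with $k>r$, such that
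$$\lambda\ \ge\ 2\ell'_k-\ell'_i\ \ge\ 2\ell'_k-\ell_i\ \ge\ 2\ell'_k-\ell_k .$$
Equivalently,
$$2(\ell'_k-\lambda)\ \le\ \ell_k-\lambda .$$
Thus every round at least halves the excess over $\lambda$ of one of the remaining curves.

Follow one such curve through the moves while $r$ stays fixed. Its excess $x$ is positive and never increases. The $6n-5$ integers in (2) have absolute value at most $W$. The position of the first non-zero entry can only move to the right. While that position is fixed, its entry never increases, and it is at least halved whenever $x$ is. So $x$ is halved at most $(6n-5)(1+\log_2W)$ times. There are at most $d$ curves and $d$ values of $r$, which gives the bound. $\square$

## 6. Computing the Fraction

We store a normal system as the list of the lengths of its curves, written in binary. It remains to perform the moves without drawing the curves.

A *straight-line program* describes a word by a list of rules, each giving either a letter or the concatenation of two earlier words. We use three published results.

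**(A)** *Agol, Hass and Thurston* [AHT]. Suppose we are given isometries between subintervals of $\{1,\dots,L\}$, and a weight function with values in $\mathbb Z^m$ that is constant on each interval of a given partition. All numbers are in binary. The orbits of the equivalence relation generated by the isometries can be counted in polynomial time. Their total weights can be listed in time polynomial in the input size and the number of orbits.

**(B)** *Schaefer, Sedgwick and Štefankovič* [SSS]; see also [EN]. Given a triangulated surface and the binary edge-crossing numbers of a connected normal curve, one can compute in polynomial time a straight-line program for the sequence of its directed edge crossings.

**(C)** *Lohrey*; see [Sc, §§2–3]. From a straight-line program for a word in a free group, one can compute in polynomial time a straight-line program for its cyclic reduction.

**Lemma 7.** *Let $\Gamma$ be a finite graph whose edge lengths are vectors of non-negative integers, ordered as in Section 3. Label its directed edges by explicit words in a free group, with opposite edges carrying inverse words. Given a straight-line program for an element $g\neq1$, one can compute in polynomial time the least length of a closed walk whose label is conjugate to $g$.*

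*Proof.* Subdivide so that each edge carries at most one letter, giving one piece of each old edge its whole length and the others length zero. Let $v$ be the number of vertices. Let $Z(x,y)$ be the least length of a walk from $x$ to $y$ with freely trivial label, or $\infty$ if there is none.

Such walks are generated from constant walks and unlabelled edges by two rules. We may concatenate two of them, or enclose one between two edges with inverse letters. Lengths are non-negative, so some optimal walk has a derivation in which no pair of endpoints recurs along a branch. That derivation has depth at most $v^2$. Hence $v^2$ passes of these rules over a table of best lengths compute $Z$. The numbers that occur have polynomially many digits.

Multiply matrices using minimum in place of addition and addition in place of multiplication. For a letter $h$, let $E_h(x,y)$ be the least length of an edge from $x$ to $y$ labelled $h$, and put $Q_h=ZE_h$.

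By (C) we may assume that $g=h_1\cdots h_t$ is cyclically reduced. A word is conjugate to $g$ exactly when one of its cyclic rotations has the form $z_1h_1z_2h_2\cdots z_th_t$, with every $z_j$ freely trivial. The required length is therefore the least diagonal entry of $Q_{h_1}\cdots Q_{h_t}$. We compute this with one matrix product for each rule of the program. The entries again have polynomially many digits. $\square$

**Proposition 4.** *Let $A$ be a normal system, $K\subset A$ and $a\in A\setminus K$. The least length of a loop homotopic to $a$ in $\Sigma/K$ can be computed in time polynomial in $n$ and $\log|\ell(A)|$.*

*Proof.* We construct an input for Lemma 7.

*The graph.* The curves of $K$ cut the edges of $\Delta$ into segments and the triangles into cells. Let $\Gamma_K$ have a vertex for each cell and an edge across each segment. It is a deformation retract of $\Sigma\setminus K$, and loops there correspond to closed walks of the same length.

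Each triangle has one central cell, which has valence three. All other cells have valence two. Every component of $\Sigma\setminus K$ has negative Euler characteristic, so no component of $\Gamma_K$ is a circle. Thus $\Gamma_K$ is a subdivision of a trivalent graph $\Gamma$ with only $4n-4$ vertices.

Number the segments consecutively along the edges of $\Delta$. The cells of valence two pair them by at most three interval isometries per triangle, and the orbits are the edges of $\Gamma$. Give each segment a weight recording the edge of $\Delta$ that contains it. Add one indicator coordinate for each of the three segments of each central cell. Then (A) gives the length and the two ends of every edge of $\Gamma$.

*The labels.* The triangles give the cyclic order of edges at each vertex, and hence the faces of $\Gamma$ in $\Sigma/K$. Each face contains one cap or one puncture. At a corner of a central cell it is a cap exactly when an arc of $K$ cuts off that corner of the triangle.

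In the component $Y$ of $\Sigma/K$ containing $a$, join one puncture to all the others by disjoint arcs following a spanning tree of the dual graph of $\Gamma\cap Y$. These arcs cut $Y$ into a disc. Crossings with them label each edge of $\Gamma\cap Y$ by a word of fewer than $2n$ letters in a free basis of $\pi_1(Y)$.

*The curve.* Since $a$ is normal and disjoint from $K$, it runs along edges of $\Gamma$ from end to end. The number of passages along an edge is the number of points of $a$ on an end segment of that edge. This segment lies on a known edge $e$ of $\Delta$ and is preceded on $e$ by a known number of points of $K$.

Apply (A) to the points where $K\cup\{a\}$ meets the edges of $\Delta$, paired by the normal arcs. Use weights that record the edge and membership in a chosen initial interval of $e$. The orbit of $a$ is recognized by its length. So we can count the points of $a$ and of $K$ in any initial interval of $e$. Binary search then locates the segment and gives the number of passages.

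These numbers describe $a$ as a normal curve in the triangulation dual to $\Gamma\cap Y$. Subdividing that triangulation if necessary, (B) gives a straight-line program for the walk of $a$ in $\Gamma$. Substitute the labels and apply Lemma 7. $\square$

**Proof of Theorem 1, part 3.** A crossingless tangle has a system whose curves each meet the equator twice. Its image under the given twists is a system for $T$. We first find the lengths of a normal representative $A$ of this image.

On the graph $\Gamma_\emptyset$ dual to $\Delta$, a half twist is represented by a substitution that sends edges to paths of length polynomial in $n$. The power $\sigma_i^{2k}$ is the $k$-th power of the Dehn twist about a curve $\gamma_i$ around $p_i,p_{i+1}$. It inserts $\gamma_i^{\pm k}$ at each crossing with $\gamma_i$, and repeated squaring describes these words by programs of size polynomial in $n$ and $\log(|k|+1)$.

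Composing the substitutions gives a program of polynomial size for each curve. By (C) we obtain its cyclically reduced closed walk, which is the walk of the normal representative. Counting letters gives its length. In particular $\log|\ell(A)|$ is polynomially bounded.

Now perform the number of rounds specified in Proposition 3. Each round consists of $d$ moves, and Proposition 4 computes the new lengths after each move. Lengths never increase, so the total time is polynomial. By Proposition 3 and Note 1, the final length is $F(T)$. Q.E.D.

**Corollary 2.** *One can decide in polynomial time whether a vector $x\in\mathbb Z^{6n-6}$ is the fraction of a rational $n$-tangle.*

*Proof.* Triangle inequalities and parity conditions decide whether $x$ is the length of a normal family. Use (A) to check that there are $d$ components and to find their lengths. A component separates $p_i$ from $p_{i+1}$ exactly when it crosses the edge between them an odd number of times. So we can check that the family is a system. Then compute its fraction and compare with $x$. $\square$

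## 7. Two Strands, Colorings and Twists

**Conway's theorem.** For $n=2$ a system is a single curve and slides are isotopies, so canonical means normal. Identify $S$ with the quotient of $\mathbb R^2$ by the half turns about points of $\mathbb Z^2$. Then $\Delta$ is the image of the lines $x\in\mathbb Z$, $y\in\mathbb Z$ and $x-y\in\mathbb Z$.

The tangles $[0]$ and $[\infty]$ have curves of slopes $0$ and $\infty$. Horizontal and vertical twists act on slopes by $t\mapsto t\pm1$ and $t\mapsto 1/(1/t\pm1)$. These are the rules that define the fraction in [KL], so the tangle with fraction $p/q$ has the curve of slope $p/q$. The entries of its length are
$$|p|,\ |p|,\ |q|,\ |q|,\ |p-q|,\ |p-q|,$$
and they determine $p/q$. Thus Conway's theorem is the case $n=2$ of Theorem 1.

**Remark 1.** The integral colorings of [KL, §5] do not classify rational $3$-tangles. A full twist of three adjacent ends colored $x,y,z$ replaces each of these colors $t$ by $2(x-y+z)-t$. Two full twists therefore change no boundary color. Apply them to $p_1,p_2,p_3$ in the crossingless tangle with strands $p_1p_6$, $p_2p_5$, $p_3p_4$. The set of boundary colorings is unchanged. The tangle has changed, since deleting a strand now leaves a $2$-tangle with four half twists.

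The fraction also estimates how much twisting a tangle needs. Following Dynnikov and Wiest [DW], allow $k$ half twists of any block of consecutive ends $p_i,\dots,p_j$, at cost $\log_2(|k|+1)$. Let $\kappa(T)$ be the least cost of making $T$ from a crossingless tangle.

**Corollary 3.** *For every rational $n$-tangle $T$,*
$$\log_3\frac{|F(T)|}{4n^2}\ \le\ \kappa(T)\ \le\ 18\,n\log_2|F(T)| .$$

*Proof.* Remove from $S$ a small disc, missing the curves, around an interior point of the edge $p_{2n}p_1$. Let $\|A\|$ be the least number of crossings of $A$ with the equator, up to isotopy in the remaining punctured disc. Two facts are proved in [DW, §2]. Twisting at cost $\kappa$ multiplies $\|A\|$ by at most $3^\kappa$. Twisting at cost at most $9(2n)\log_2\|A\|$ suffices to make every curve meet the equator twice.

A system whose curves each meet the equator twice defines a crossingless tangle. Applying the second fact to the canonical system gives the upper bound. By the first fact, $T$ has a system with $\|A\|\le(2n-2)3^{\kappa(T)}$. Each of its arcs in a hemisphere needs to cross at most $2n-3$ diagonals. So $|F(T)|\le(2n-2)\|A\|$ by Note 1, which gives the lower bound. $\square$

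**Remark 2.** For two strands the canonical diagram of [KL] has the minimal number of crossings. We make no such claim for $n\ge3$. Also, our algorithm starts from a twist form or a system. It does not decide whether an arbitrary diagram is rational.

**History of the methods.** The subpaths of Lemma 6 are the waves familiar from Heegaard diagrams. Their use for showing that a locally minimal disc system is globally minimal goes back to [Wh] and [Zi]. Slides are the counterpart for closed curves of the jump moves of [KwL] and [K2]. The exchange argument of Lemma 4 is of the kind used for shortest geodesics [FHS] and for minimum cuts, and a canonical system resembles a Gomory–Hu tree [GH].

Repeated shortening of curve systems within a fixed isotopy class was studied in [CL]. Our rounds are modelled on the lattice reductions of Gauss and of [LLL]. Lemma 7 is a weighted form of Benois's construction [Be], and cutting along normal curves by means of (A) is standard; see [La]. For compressed words in a free group of fixed rank, Kapovich [Ka] has recently shown that Whitehead minimality can be tested in polynomial time. The step from testing minimality to finding the minimum, for tangles, is the halving estimate in Propositions 2 and 3.
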